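\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\ab}{\mathrm{Ab}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Centr}{\mathsf{Centr}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\del}{\partial}
\newcommand{\noproof}{\hfill\qed}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{On cocycles and central extensions\\ in semi-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Gran and Van der Linden
that, in a semi-abelian category monadic over sets, the second Barr-Beck
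cohomology group classifies central extensions: we show that a cocycle
determines an explicit congruence on the product of the coefficient object
with a free object; we read off the classification, its naturality and the
Baer sum from the resulting quotient; we deduce the Hochschild-Serre
$5$-term exact sequence.
\end{abstract}

\section*{Introduction}

The \emph{semi-abelian categories} of Janelidze, M\'arki and
Tholen~\cite{JMT} combine Barr exactness with Bourn protomodularity, and
make it possible to study the homological algebra of groups, Lie algebras,
rings, crossed modules and compact Hausdorff groups all at once. When such a
category is monadic over sets, every object has a standard free resolution,
and hence cohomology groups in the sense of Barr and Beck~\cite{BarrBeck}.
Gran and Van der Linden proved in \cite[Theorem~6.3]{GVdL} that the
classical meaning of the second of these groups survives in this generality:
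there is an isomorphism
\[
\Centr(Y,A)\cong H^{2}(Y,A),
\]
natural in the abelian object $A$, where $\Centr(Y,A)$ consists of the
isomorphism classes of central extensions of $Y$ by $A$ and carries the Baer
sum.

The purpose of this article is to prove their theorem, under the same
hypotheses, directly from the definitions. We obtain:
\begin{itemize}
\item a description of the extension belonging to a cocycle as a quotient of
$A\times GY$, where $GY$ is free on the elements of $Y$
(Proposition~\ref{Prop-Quotient});
\item the isomorphism above, together with the fact that the functor
$\Centr(Y,\cdot)$ and the Baer sum are well defined
(Theorem~\ref{Thm-Main});
\item the Hochschild-Serre sequence, as a consequence of the classification
(Theorem~\ref{Thm-HS}).
\end{itemize}
The argument turns on one observation. Every cocycle is the coboundary of a
function $\gamma\colon GY\to A$, which need not be a morphism. By the
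Mal'tsev property, the kernel relation of the function
\[
A\times GY\to A\times Y\colon (a,p)\mapsto (a+\gamma(p),\epsilon(p))
\]
is the image of a morphism, and so it is a congruence. The quotient is the
required extension. Its underlying set is known in advance, which makes
exactness and centrality evident, and its universal property gives the rest
of the theorem.

Two other routes to the result are available. The proof in \cite{GVdL} first
establishes the Hochschild-Serre sequence, using the theory of Baer
invariants~\cite{EVdL}, and extracts from it a Hopf formula for $H^{2}$. It
then centralizes a projective presentation and pushes the result forward, by
a construction which has to be developed separately. We need none of these
steps. The second route, pointed out by Bourn and Janelidze~\cite{BJ} and
carried to higher degrees by Rodelo and Van der Linden~\cite{RVdL},
identifies extensions with torsors and then applies the classification of
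torsors by Beck \cite[Chapter~3]{Beck} and Duskin~\cite{Duskin}. This is the
work closest to ours. The cocycle of a lifting, and the idea of realizing a
cocycle on the set $A\times Y$, are Beck's; the contraction of the standard
resolution is a basic tool of this theory, and presenting a torsor as a
quotient of a trivial one is the usual method of descent. Our simplification
lies in the converse half of the classification. Beck translates the cocycle
into a twisted algebra structure for the monad and verifies the axioms of an
algebra. Here no structure map is written down and no such axiom is checked,
and the same quotient also settles injectivity and the existence of
push-forwards. For the related description of central extensions by factor
sets in finitary varieties, the reader may consult \cite{Wires}.

Section~\ref{Sec-Prelim} lists the general facts on which we rely. In
Section~\ref{Sec-Centrality} we explain how to subtract two elements in a
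fibre of a central extension, and in Section~\ref{Sec-Cohomology} we draw two
consequences from the contraction of the standard resolution. The theorem is
proved in Section~\ref{Sec-Second}. The last section, on which that proof
does not depend, recovers the two exact sequences of \cite{GVdL}.

\section{Semi-abelian categories monadic over sets}\label{Sec-Prelim}

In this section we fix our conventions and state the standard results to be
used.

\begin{definition}\cite{JMT}
A category is \emph{semi-abelian} if it has a zero object and binary
coproducts, and is Barr exact and Bourn protomodular.
\end{definition}

Protomodularity enters the proof of the theorem only through three of its
elementary consequences.

\begin{proposition}\cite{Bourn, BB}
In a semi-abelian category:
\begin{enumerate}
\item[\textup{(P1)}] two morphisms defined on a finite product are equal if
they agree on each of its factors, embedded by taking the other coordinates
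to be zero;
\item[\textup{(P2)}] \textup{(Short Five Lemma)} a morphism of short exact
sequences which is invertible at both ends is invertible in the middle;
\item[\textup{(P3)}] \textup{(Mal'tsev property)} an internal reflexive
relation is an equivalence relation.\noproof
\end{enumerate}
\end{proposition}

Throughout, $\Ac$ is a semi-abelian category and $U\colon\Ac\to\Set$ is a
monadic functor; the monad need not be finitary. Then $U$ is faithful,
preserves limits, reflects isomorphisms, and preserves and reflects regular
epimorphisms (see \cite[Section~4.3]{Borceux}). We may therefore compute with
elements. A \emph{function} between objects is a map between their underlying
sets, and a \emph{morphism} is a function which comes from $\Ac$. Limits and
images are formed as in $\Set$, the regular epimorphisms are the surjective
morphisms, and a bijective morphism is invertible. Each object has a base
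point $0$, which is preserved by all morphisms. Quotients behave as they do
in universal algebra:

\begin{proposition}\label{Prop-Congruence}
Let $q$ be a surjective function from an object $X$ to a set $S$.
\begin{enumerate}
\item If the relation $\{(x,x')\mid q(x)=q(x')\}$ is the image of a morphism
with codomain $X\times X$, then $S$ may be identified with the underlying set
of an object in such a way that $q$ is a morphism.
\item In that case, a function $v$ from $S$ to an object is a morphism as soon
as $vq$ is one.
\end{enumerate}
\end{proposition}
\begin{proof}
1. The image is a subobject of $X\times X$ containing the diagonal, hence an
internal equivalence relation. By exactness it is the kernel pair of a
surjective morphism, and this morphism has the same fibres as $q$.

2. The morphism $vq$ coequalizes the kernel pair of $q$, so it equals $v'q$
for some morphism $v'$. As $q$ is onto, $v=v'$.
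\end{proof}

An \emph{abelian object} is an internal abelian group. By (P1), every
morphism between abelian objects is additive, so that these objects form a
full subcategory $\Ab(\Ac)$ of $\Ac$. Its reflector is denoted $\ab$.

\section{Centrality}\label{Sec-Centrality}

Let $A$ be an abelian object. An \emph{extension of $Y$ by $A$} is a sequence
\[
0\longrightarrow A\xrightarrow{\;k\;}X\xrightarrow{\;f\;}Y\longrightarrow 0
\]
in which $f$ is a surjective morphism with kernel $k$; we refer to it simply
as $f$. If $f'\colon X'\to Y$ is an extension with kernel $k'\colon A'\to X'$
and $\alpha\colon A\to A'$ is a morphism, a \emph{morphism $f\to f'$ along
$\alpha$} is a morphism $v\colon X\to X'$ such that $vk=k'\alpha$ and
$f'v=f$.

\begin{definition}\cite{Huq, GVdL}
The extension $f$ is \emph{central} if there is a morphism
$A\times X\to X$, written $(a,x)\mapsto a+x$ and called the
\emph{cooperator}, such that $a+0=k(a)$ and $0+x=x$.
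\end{definition}

By (P1) the cooperator is unique. The following fact is well known
\cite{BG, BJ}; we include its proof.

\begin{proposition}\label{Prop-Action}
Let $f$ be a central extension of $Y$ by $A$.
\begin{enumerate}
\item We have $(a+a')+x=a+(a'+x)$ and $f(a+x)=f(x)$. If $f'$ is central and
$v\colon f\to f'$ is a morphism along $\alpha$, then
$v(a+x)=\alpha(a)+v(x)$.
\item If $f(x)=f(x')$, there is exactly one element $x-x'$ of $A$ with
$x=(x-x')+x'$. This defines a morphism $X\times_{Y}X\to A$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Each identity holds when all its variables but one are zero, so (P1)
applies.

2. The morphism $A\times X\to X\times_{Y}X\colon(a,x)\mapsto(a+x,x)$ commutes
with the second projections onto $X$, and maps the kernel $A\times 0$ of the
one bijectively to the kernel $k(A)\times 0$ of the other. By (P2) it is
invertible.
\end{proof}

Thus $A$ acts freely and transitively on each fibre of $f$, and differences
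within a fibre obey the usual rules, such as $(x-x')+(x'-x'')=x-x''$.

We write $\Centr(Y,A)$ for the central extensions of $Y$ by $A$, taken up to
isomorphism along $1_{A}$. The operations of \cite[Section~6]{GVdL} are as
follows. The \emph{push-forward} $\Centr(Y,\alpha)$ sends the class of $f$ to
the class of a central extension by $A'$ which receives a morphism from $f$
along $\alpha$. If $f$ and $f'$ are both central extensions by $A$, then
$f\times_{Y}f'\colon X\times_{Y}X'\to Y$ is a central extension by
$A\times A$, with the componentwise cooperator; its push-forward along the
addition $A\times A\to A$ is the \emph{Baer sum} of $f$ and $f'$. We do not
assume that push-forwards exist or are unique: this will be part of
Theorem~\ref{Thm-Main}.

\section{Cohomology}\label{Sec-Cohomology}

Let $\Gb=(G,\epsilon,\delta)$ be the comonad on $\Ac$ induced by $U$ and its
left adjoint. The object $GY$ is free on the elements of $Y$, hence
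projective with respect to surjective morphisms. The \emph{standard
resolution} $\Gb Y$ has $G^{n+1}Y$ in degree $n$, with faces
$\del_{i}=G^{i}\epsilon_{G^{n-i}Y}$ and augmentation
$\epsilon=\epsilon_{Y}\colon GY\to Y$. We have
$\del_{i}\del_{j}=\del_{j-1}\del_{i}$ for $i<j$, and
$\epsilon\del_{0}=\epsilon\del_{1}$.

\begin{definition}\cite{BarrBeck, GVdL}
For an abelian object $A$ and $n\geq 1$, put
\[
H^{n}(Y,A)=H^{n-1}\Hom(\ab(\Gb Y),A)=H^{n-1}\Hom(\Gb Y,A).
\]
\end{definition}

So $H^{2}(Y,A)$ is the group of \emph{cocycles}, the morphisms
$c\colon G^{2}Y\to A$ with $c\del_{0}-c\del_{1}+c\del_{2}=0$, modulo the
\emph{coboundaries} $b\del_{0}-b\del_{1}$ of morphisms $b\colon GY\to A$. A
morphism $\alpha\colon A\to A'$ acts by $\alpha_{*}[c]=[\alpha c]$.

For any object $Z$, let $h\colon Z\to GZ$ be the function which inserts the
generators. It satisfies $\epsilon_{Z}h=1$, and $(Gg)h=hg$ for every morphism
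$g$ with domain $Z$. Hence
\begin{align}
\del_{0}h&=1, & \del_{1}h&=h\epsilon & & & &\text{on $GY$,}\label{h0}\\
\del_{0}h&=1, & \del_{1}h&=h\del_{0}, & \del_{2}h&=h\del_{1} &
&\text{on $G^{2}Y$.}\label{h1}
\end{align}

\begin{proposition}\label{Prop-Contraction}
Let $Y$ be an object and $A$ an abelian object.
\begin{enumerate}
\item Two elements $p$, $p'$ of $GY$ satisfy $\epsilon(p)=\epsilon(p')$ if
and only if $(p,p')=(\del_{0}w,\del_{1}w)$ for some $w\in G^{2}Y$.
\item Every cocycle $c\colon G^{2}Y\to A$ is of the form
$\gamma\del_{0}-\gamma\del_{1}$ for a function $\gamma\colon GY\to A$ with
$\gamma(0)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. The image of $(\del_{0},\del_{1})$ is a reflexive relation on $GY$, since
$\del_{0}\delta_{Y}=\del_{1}\delta_{Y}=1$. By (P3) it is an equivalence
relation, and by \eqref{h0} it relates each $p$ to $h\epsilon(p)$. So it
relates any two elements with the same image in $Y$. The converse is the
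identity $\epsilon\del_{0}=\epsilon\del_{1}$.

2. Composing the cocycle identity with $h$ and using \eqref{h1} gives
$c=ch\del_{0}-ch\del_{1}$. Take $\gamma(p)=ch(p)-ch(0)$.
\end{proof}

\begin{remark}
The first statement is where our setting is more convenient than Beck's. It
fails for monoids: if $Y$ is trivial, $\del_{0}$ and $\del_{1}$ send a word
of natural numbers to its sum and its length, and no word has sum $1$ and
length $0$.
\end{remark}

\section{The second cohomology group}\label{Sec-Second}

In this section we pass from central extensions to cocycles and back. Let
$f\colon X\to Y$ be a central extension by $A$. A \emph{lifting} for $f$ is a
morphism $t\colon GY\to X$ with $ft=\epsilon$; one exists because $GY$ is
projective. As $ft\del_{0}=ft\del_{1}$, Proposition~\ref{Prop-Action}
provides a morphism
\[
c_{t}=t\del_{0}-t\del_{1}\colon G^{2}Y\to A.
\]

\begin{proposition}\label{Prop-Class}
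As $t$ runs through the liftings for $f$, the morphism $c_{t}$ runs through
all the cocycles in a single class $\chi(f)\in H^{2}(Y,A)$. If there is a
morphism $f\to f'$ of central extensions along $\alpha$, then
$\chi(f')=\alpha_{*}\chi(f)$.
\end{proposition}
\begin{proof}
Since $\del_{1}\del_{0}=\del_{0}\del_{2}$, the middle terms cancel in
\[
c_{t}\del_{0}+c_{t}\del_{2}=t\del_{0}\del_{0}-t\del_{1}\del_{2}
=t\del_{0}\del_{1}-t\del_{1}\del_{1}=c_{t}\del_{1},
\]
so $c_{t}$ is a cocycle. By Proposition~\ref{Prop-Action} the liftings are
exactly the morphisms $b+t$ with $b\in\Hom(GY,A)$, and
$c_{b+t}=c_{t}+b\del_{0}-b\del_{1}$. Finally, if $v\colon f\to f'$ is a
morphism along $\alpha$, then $vt$ is a lifting for $f'$ and
$c_{vt}=\alpha c_{t}$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{Prop-Quotient}
For every cocycle $c\colon G^{2}Y\to A$ there is a central extension
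$f_{c}$ of $Y$ by $A$ such that:
\begin{enumerate}
\item $\chi(f_{c})=[c]$;
\item if $\alpha\colon A\to A'$ is a morphism of abelian objects and $f'$ is a
central extension of $Y$ by $A'$ with $\chi(f')=[\alpha c]$, then there is a
morphism $f_{c}\to f'$ along $\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $c=\gamma\del_{0}-\gamma\del_{1}$ as in
Proposition~\ref{Prop-Contraction}.2, and consider the surjective function
\[
q\colon A\times GY\to A\times Y\colon(a,p)\mapsto(a+\gamma(p),\epsilon(p)).
\]
We have $q(a,p)=q(a',p')$ precisely when $\epsilon(p)=\epsilon(p')$ and
$a'=a+\gamma(p)-\gamma(p')$. By Proposition~\ref{Prop-Contraction}.1, the
pairs identified by $q$ are therefore those of the form
\begin{equation}\label{Pairs}
\bigl((a,\del_{0}w),\,(a+c(w),\del_{1}w)\bigr),\qquad (a,w)\in A\times G^{2}Y.
\end{equation}
This expression is a morphism in $(a,w)$. So
Proposition~\ref{Prop-Congruence} turns the set $A\times Y$ into an object
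$X_{c}$ for which $q\colon A\times GY\to X_{c}$ is a morphism. Put
\[
k(a)=(a,0),\qquad f_{c}(a,y)=y,\qquad a'+(a,y)=(a'+a,y).
\]
These three functions are morphisms, by
Proposition~\ref{Prop-Congruence}.2 and the formulas
\[
k(a)=q(a,0),\qquad f_{c}q(a,p)=\epsilon(p),\qquad a'+q(a,p)=q(a'+a,p).
\]
Visibly $f_{c}$ is surjective, $k$ is its kernel, and the third morphism is a
cooperator. Thus $f_{c}$ is a central extension.

1. The morphism $t(p)=q(0,p)=(\gamma(p),\epsilon(p))$ is a lifting for
$f_{c}$, and $c_{t}=\gamma\del_{0}-\gamma\del_{1}=c$.

2. By Proposition~\ref{Prop-Class}, $f'\colon X'\to Y$ has a lifting $t'$ with
$t'\del_{0}=\alpha c+t'\del_{1}$. This says that the morphism
\[
q'\colon A\times GY\to X'\colon(a,p)\mapsto\alpha(a)+t'(p)
\]
identifies the pairs \eqref{Pairs}. Hence $q'=vq$ for a morphism
$v\colon X_{c}\to X'$. We have $vk(a)=q'(a,0)=k'\alpha(a)$, and $f'v=f_{c}$
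because $f'q'(a,p)=\epsilon(p)$.
\end{proof}

\begin{theorem}\label{Thm-Main}
Let $\Ac$ be a semi-abelian category, monadic over $\Set$, and let $Y$ be an
object of $\Ac$.
\begin{enumerate}
\item For every abelian object $A$, the map
$\chi\colon\Centr(Y,A)\to H^{2}(Y,A)$ is bijective.
\item Given central extensions $f$ and $f'$ of $Y$ by $A$ and $A'$, a morphism
$f\to f'$ along $\alpha\colon A\to A'$ exists if and only if
$\chi(f')=\alpha_{*}\chi(f)$.
\item Push-forward and Baer sum make $\Centr(Y,\cdot)$ a functor from
$\Ab(\Ac)$ to abelian groups, and $\chi$ is an isomorphism of functors
$\Centr(Y,\cdot)\cong H^{2}(Y,\cdot)$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The map is well defined by Proposition~\ref{Prop-Class} and onto by
Proposition~\ref{Prop-Quotient}.1. If $\chi(f)=[c]$, then
Proposition~\ref{Prop-Quotient}.2 gives a morphism $f_{c}\to f$ along
$1_{A}$, which is invertible by (P2). So $\chi$ is injective.

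2. One implication is in Proposition~\ref{Prop-Class}. Since $f\cong f_{c}$
for $c\in\chi(f)$, the other is Proposition~\ref{Prop-Quotient}.2.

3. By 1 and 2, the push-forward along $\alpha$ exists, is unique, and equals
$\chi^{-1}\alpha_{*}\chi$. Hence $\Centr(Y,\cdot)$ is a functor and $\chi$ is
natural. If $t$ and $t'$ are liftings for two central extensions $f$ and $f'$
by $A$, then $(t,t')$ is a lifting for $f\times_{Y}f'$, with cocycle
$(c_{t},c_{t'})$. So $\chi$ sends the Baer sum of $f$ and $f'$ to
$[c_{t}+c_{t'}]=\chi(f)+\chi(f')$.
\end{proof}

\section{Two exact sequences}\label{Sec-Sequences}

We now show that the Hochschild-Serre sequence
\cite[Theorem~5.9]{GVdL}, from which the classification was originally
derived, follows from it. A morphism $g\colon Z\to Y$ induces a homomorphism
$g^{*}\colon H^{2}(Y,A)\to H^{2}(Z,A)$, given by $g^{*}[c]=[c\circ G^{2}g]$.

\begin{proposition}\label{Prop-Pullback}
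Let $f\colon X\to Y$ be a central extension by $A$. Its pullback $g^{*}f$
along $g\colon Z\to Y$ is central, and $\chi(g^{*}f)=g^{*}\chi(f)$. This
class is zero if and only if $g$ factors through $f$.
\end{proposition}
\begin{proof}
The cooperator on $X\times_{Y}Z$ is $a+(x,z)=(a+x,z)$. If $t$ is a lifting for
$f$, then $(t\circ Gg,\epsilon_{Z})$ is one for $g^{*}f$, with cocycle
$c_{t}\circ G^{2}g$. A factorization of $g$ through $f$ is a section of
$g^{*}f$, that is, a morphism $1_{Z}\to g^{*}f$ along $0\to A$. Now apply
Theorem~\ref{Thm-Main}.2.
\end{proof}

To state the sequence we need the \emph{centralization} of a surjective
morphism $f\colon X\to Y$ with arbitrary kernel $K$
\cite[Section~2.8]{BB}. This is a factorization $f=\bar{f}\rho$ through the
quotient $\rho\colon X\to\bar{X}=X/[K,X]$, where $\bar{f}$ is a central
extension by the abelian object $\bar{K}=K/[K,X]$, and where every morphism
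over $Y$ from $X$ to a central extension of $Y$ factors uniquely through
$\rho$.

\begin{theorem}[Hochschild-Serre sequence]\label{Thm-HS}\cite{GVdL}
Let $f\colon X\to Y$ be a surjective morphism with kernel $K$, and let $A$ be
abelian. With $\tau(\alpha)=\alpha_{*}\chi(\bar{f})$, the sequence
\[
0\to H^{1}(Y,A)\to H^{1}(X,A)\to\Hom(\bar{K},A)\xrightarrow{\tau}
H^{2}(Y,A)\xrightarrow{f^{*}}H^{2}(X,A)
\]
is exact and natural in $f$.
\end{theorem}
\begin{proof}
By Proposition~\ref{Prop-Contraction}.1, $H^{1}(Z,A)=\Hom(Z,A)$ for any $Z$.
Applying the universal property of $\rho$ to the central extension
$\pi\colon A\times Y\to Y$ identifies $\Hom(X,A)$ with $\Hom(\bar{X},A)$. The
map to $\Hom(\bar{K},A)$ is restriction. Exactness at the first two groups
holds because $\bar{f}$, like every regular epimorphism in $\Ac$, is the
cokernel of its kernel~\cite{BB}.

As $\pi$ splits, $\chi(\pi)=0$. By Theorem~\ref{Thm-Main}.2, then,
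$\tau(\alpha)=0$ if and only if there is a morphism $\bar{f}\to\pi$ along
$\alpha$, which means that $\alpha$ extends to $\bar{X}$.

Next let $e$ be a central extension of $Y$ by $A$. By
Proposition~\ref{Prop-Pullback}, $f^{*}\chi(e)=0$ if and only if $f$, or
equivalently $\bar{f}$, factors through $e$. By Theorem~\ref{Thm-Main}.2 this
happens if and only if $\chi(e)=\tau(\alpha)$ for some $\alpha$.

Finally, a commutative square from $f$ to $f'\colon X'\to Y'$, with component
$g\colon Y\to Y'$, induces a morphism $\bar{f}\to g^{*}\bar{f}'$ along the
induced map $u\colon\bar{K}\to\bar{K}'$. Hence
$u_{*}\chi(\bar{f})=g^{*}\chi(\bar{f}')$, which gives
$\tau(\alpha u)=g^{*}\tau'(\alpha)$. The other maps are clearly natural.
\end{proof}

\begin{remark}
The universal coefficient sequence \cite[Theorem~7.2]{GVdL} does not require
a Hopf formula either, since the classical argument for complexes applies.
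Let $C$ be the alternating sum complex of $\ab(\Gb Y)$ in the abelian category
$\Ab(\Ac)$, so that $H_{n+1}Y=H_{n}C$, and let $B_{n}$ be the image of
$C_{n+1}\to C_{n}$. Applying $\Hom(\cdot,A)$ to
$0\to H_{2}Y\to C_{1}/B_{1}\to B_{0}\to 0$ gives an exact sequence
\[
0\to\Hom(B_{0},A)\to\Hom(C_{1}/B_{1},A)\to\Hom(H_{2}Y,A)
\]
whose middle term is the group of cocycles. Divide the first two groups by
the image of $\Hom(C_{0},A)$. As $0\to B_{0}\to C_{0}\to H_{1}Y\to 0$ is a
projective presentation in $\Ab(\Ac)$, the result is the exact sequence
\[
0\to\Ext(H_{1}Y,A)\to H^{2}(Y,A)\to\Hom(H_{2}Y,A).
\]
\end{remark}

\end{document}
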